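\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bD{{\mathbb D}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\one{\mathbf{1}}

\title{A Short Proof of the Central Limit Theorem\\ for Spatially Extended Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chevallier and Ost \cite{CO} proved that the fluctuations of spatially extended Hawkes processes around the neural field equation converge to the solution of a linear equation with Gaussian noise. We give a short proof of their theorem, under the same assumptions and in the same topology. We drive all $n$ neurons by one Poisson measure of intensity $n$, with the position of the neuron as a coordinate. Normalized integrals against this measure satisfy a maximal inequality that does not involve $n$. The convergence of the infinite-dimensional noise therefore follows, by density, from Donsker's theorem for a single Poisson process. The proof needs no tightness criterion, no martingale central limit theorem and no prior law of large numbers. It also gives convergence with values in $L^2([0,1])$.
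\end{abstract}

\section{Introduction}

Place $n$ neurons at the points $x_i=i/n$ of the unit interval, and let $N^i_t$ count the spikes of neuron $i$ up to time $t$. In the model studied here, neuron $i$ spikes at rate $f(U^i_{t-})$, where its \emph{membrane potential} is
\begin{equation}\label{eq:U}
U^i_t=e^{-\alpha t}u_0(x_i)+\frac1n\sum_{j=1}^n w(x_j,x_i)\int_0^t e^{-\alpha(t-s)}\,dN^j_s .
\end{equation}
Thus the potentials start from the profile $u_0$ and decay at rate $\alpha\ge0$, and a spike emitted at $y$ changes the potential at $x$ by $w(y,x)/n$. The \emph{firing rate} $f$ is nonnegative and possibly unbounded. The \emph{synaptic strength} $w$ may take both signs.

The family $(N^1,\dots,N^n)$ is a nonlinear Hawkes process \cite{BM,Hawkes}. Chevallier, Duarte, L\"ocherbach and Ost \cite{CDLO} showed that, for large $n$, the potentials follow the solution of the \emph{neural field equation}
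\begin{equation}\label{eq:NFE}
\partial_tu_t(x)=-\alpha u_t(x)+\int_0^1w(y,x)f(u_t(y))\,dy
\end{equation}
with initial value $u_0$. Chevallier and Ost \cite[Theorem 1]{CO} then described the error. Set
\begin{equation}\label{eq:Gamman}
\eta^i_t=\sqrt n\,\big(U^i_t-u_t(x_i)\big),\qquad \Gamma^n_t=\frac1n\sum_{i=1}^n\eta^i_t\,\delta_{x_i},
\end{equation}
and regard $\Gamma^n_t$ as an element of the dual $\cS'$ of $\cS=\cC^\infty([0,1])$. Their central limit theorem states that $\Gamma^n$ converges in law to the unique continuous $\cS'$-valued solution of
\begin{equation}\label{eq:limit}
\Gamma_t(\varphi)=e^{-\alpha t}M_t(\varphi)+\int_0^te^{-\alpha(t-s)}\,\Gamma_s\big(f'(u_s)I[\varphi]\big)\,ds,\qquad\varphi\in\cS.
\end{equation}
Here $I[\varphi](y)=\int_0^1w(y,x)\varphi(x)\,dx$, and $M$ is a continuous centered Gaussian process in $\cS'$ with
\begin{equation}\label{eq:cov}
\E\big[M_{t_1}(\varphi_1)M_{t_2}(\varphi_2)\big]=\int_0^{t_1\wedge t_2}\!\!\int_0^1e^{2\alpha s}I[\varphi_1](y)I[\varphi_2](y)f(u_s(y))\,dy\,ds .
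\end{equation}
Our aim is a short proof of this theorem. We do not revisit the comparison with a stochastic neural field equation made in \cite[Section 8]{CO}.

The idea is as follows. Take one Poisson measure with intensity $n\,ds\,dy\,dz$, and give neuron $i$ the strip $x_{i-1}<y\le x_i$. An atom $(s,y,z)$ of that strip is a spike when $z\le f(U^i_{s-})$. The noise of the whole network is then a single stochastic integral with values in $L^2([0,1])$. After division by $\sqrt n$, the compensated Poisson measure has exactly the covariance of white noise, for every $n$. Hence the integrand can be replaced by a deterministic step function, at a cost that Doob's inequality bounds uniformly in $n$. For a step function, the integral is a fixed linear combination of finitely many independent rescaled Poisson processes, and these converge to Brownian motions. This one approximation removes both the dependence between neurons and the infinite dimension, and it is uniform in time.

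The only earlier proof of the theorem that we know is the original one \cite[Sections 3--7]{CO}. It obtains tightness from the criteria of Mitoma and Aldous, identifies the noise by Rebolledo's martingale central limit theorem, passes to the limit along subsequences, and concludes by the uniform boundedness principle and a Yamada--Watanabe argument. It also relies on estimates from \cite{CDLO}. None of these ingredients is used here. We do keep from \cite{CO} the Taylor linearization and the use of Gronwall's lemma for uniqueness. A function-valued representation of the limit by white noise also appears in \cite[Section 8]{CO}.

The closest work in method is that of Heesen and Stannat \cite{HS}. They bound the fluctuations pathwise by the noise and write them as a fixed linear image of the noise plus a small remainder. We borrow both steps, which are also familiar from Kurtz's theory of density dependent Markov chains \cite[Chapter 11]{EK}. The results of \cite{HS}, like their recent extension \cite{BMY}, concern finitely many classes of neurons and a memory kernel that vanishes at $0$, so they do not cover \eqref{eq:U}. Moreover, the convergence of the noise in \cite{HS} rests on the martingale central limit theorem and on the propagation of chaos proved in \cite{DFH}. The argument above dispenses with both.

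The construction of Hawkes processes by thinning is standard \cite{BM,DFH}. Convergence of rescaled Poisson integrals to white noise integrals is also classical (see \cite{KP} for a general theory), and we prove the case we need. Brownian approximations of the driving Poisson noise have been applied to other Hawkes models in \cite{CMR,PRS}. Our contribution is to combine these devices in a representation of the spatial model for which only elementary estimates remain.

Section \ref{sec:model} states the theorem, and Section \ref{sec:NFE} deals with \eqref{eq:NFE}. Section \ref{sec:estimates} constructs and linearizes the system. Section \ref{sec:noise} contains the density argument. We solve \eqref{eq:limit} in Section \ref{sec:limit} and conclude in Section \ref{sec:conv}. The classical results we quote are stated in Appendix \ref{app}.

\section{Notation, model and the central limit theorem}\label{sec:model}

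\subsection{General notation}

Fix $T>0$. Constants $C$ depend only on $T,f,w,u_0,\alpha$ and may change from line to line. We write $\|\cdot\|_\infty$ for the supremum norm and $|\cdot|_p$ for the norm of $L^p([0,1])$, so that $|\cdot|_1\le|\cdot|_2$. Let $H=L^2([0,1])$, with inner product $\langle\cdot,\cdot\rangle$. Let $\bD=\cD([0,T],H)$ be the space of c\`adl\`ag paths in $H$ with the Skorokhod topology, and put $\|v\|_T=\sup_{t\le T}|v_t|_2$.

A set $B\subset\cS$ is \emph{bounded} if $\sup_{\varphi\in B}\|\varphi^{(k)}\|_\infty<\infty$ for all $k\geq0$. As in \cite{CO}, the space $\cS'$ carries the strong topology, given by the seminorms $|\gamma|_B=\sup_{\varphi\in B}|\gamma(\varphi)|$ with $B$ bounded. The topology of $\cD([0,T],\cS')$ is generated by the Skorokhod pseudometrics of these seminorms. Convergence in law, written $\Rightarrow$, means convergence of the expectations of all bounded continuous functions.

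\subsection{Model definition and statement}

\begin{definition}\label{def:Hawkes}
A \emph{Hawkes process with parameters $(f,w,u_0,\alpha)$} is a family $(N^1,\dots,N^n)$ of counting processes without common jumps such that $N^i$ has intensity $f(U^i_{t-})$, with $U^i$ given by \eqref{eq:U}.
\end{definition}

\begin{assumption}\label{ass}
The functions $f:\bR\to\bR_+$, $w:[0,1]^2\to\bR$ and $u_0:[0,1]\to\bR$ are of class $\cC^\infty$, and $f'$ and $f''$ are bounded.
\end{assumption}

\begin{thm}[Chevallier and Ost]\label{thm:main}
Let Assumption \ref{ass} hold. For any continuous centered Gaussian process $M$ in $\cS'$ with covariance \eqref{eq:cov}, equation \eqref{eq:limit} has a pathwise unique solution $\Gamma$ in $\cC([0,T],\cS')$, and the law of $\Gamma$ does not depend on the choice of $M$. Moreover, $\Gamma^n\Rightarrow\Gamma$ in $\cD([0,T],\cS')$.
\end{thm}

Assumption \ref{ass} is in force from now on. We arrange the $\eta^i_t$ into a step function $X^n_t\in H$. Up to a small remainder, $X^n$ solves a fixed linear equation driven by a stochastic integral $Z^n$ (Proposition \ref{prop:lin}). This integral converges (Proposition \ref{prop:noise}), and the linear equation has a bounded solution map (Lemma \ref{lem:Phi}). The space $\cS'$ enters only after these steps.

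\section{Solution of the Neural Field Equation}\label{sec:NFE}

For a bounded measurable function $(s,y)\mapsto g_s(y)$, define
\[
(Kg)_t(x)=\int_0^te^{-\alpha(t-s)}\int_0^1w(y,x)g_s(y)\,dy\,ds .
\]
Then
\begin{equation}\label{eq:K}
|(Kg)_t|_2\le\|w\|_\infty\int_0^t|g_s|_1\,ds .
\end{equation}

\begin{proposition}\label{prop:u}
Equation \eqref{eq:NFE} has a unique continuous solution on $[0,T]\times[0,1]$. It satisfies
\begin{equation}\label{eq:mild}
u_t=e^{-\alpha t}u_0+(Kf(u))_t ,
\end{equation}
and all its derivatives in $x$ exist and are continuous in $(t,x)$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:NFE} is an ordinary differential equation in the Banach space $\cC([0,1])$ with a globally Lipschitz right-hand side. It therefore has a unique solution, and variation of constants gives \eqref{eq:mild}. On the right of \eqref{eq:mild}, the variable $x$ appears only in $u_0$ and $w$, so we may differentiate in $x$ any number of times.
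\end{proof}

\section{First estimates}\label{sec:estimates}

For $x\in(0,1]$, let $\hat x=\lceil nx\rceil/n$. A hat on a function means that its space variables are rounded in this way:
\[
\hat u_t(x)=u_t(\hat x),\qquad\hat w(y,x)=w(\hat y,\hat x),\qquad\hat U_t(x)=U^{\lceil nx\rceil}_t .
\]
We have $|\hat u-u|\le C/n$ and $|\hat w-w|\le C/n$. Let $\hat K$ be the operator $K$ with $w$ replaced by $\hat w$; it also satisfies \eqref{eq:K}. Our main object is
\[
X^n_t=\sqrt n\,(\hat U_t-\hat u_t),
\]
the step function equal to $\eta^i_t$ on $((i-1)/n,i/n]$.

Definition \ref{def:Hawkes} determines the law of the process by (A1), so we may choose its construction. Let $\pi_n$ be a Poisson measure on $Q=(0,T]\times(0,1]\times(0,\infty)$ with intensity $n\,ds\,dy\,dz$. Solve \eqref{eq:U} together with
\begin{equation}\label{eq:thin}
N^i_t=\int_Q\one_{\{s\le t,\ \hat y=x_i,\ z\le f(U^i_{s-})\}}\,\pi_n(ds,dy,dz),
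\end{equation}
one spike after another. Put $\bar N=\frac1n\sum_iN^i$.

\begin{lemma}\label{lem:N}
This construction does not explode, and it gives a Hawkes process on $[0,T]$ with parameters $(f,w,u_0,\alpha)$. Moreover, $\E\int_0^T|f(\hat U_s)|_1\,ds=\E\bar N_T\le C$.
\end{lemma}

\begin{proof}
Let $\tau_k$ be the time of the $k$-th spike in the network, or $\infty$ if there is none. By \eqref{eq:U} and the linear growth of $f$, we have $f(U^i_{s-})\le C(1+\bar N_s)$ for $s\le\tau_k\wedge T$. Each strip $\{\hat y=x_i\}$ has width $1/n$. Taking expectations in \eqref{eq:thin}, we see that $a_k(t)=\E\bar N_{t\wedge\tau_k}\le k/n$ satisfies
\[
a_k(t)=\frac1n\sum_{i=1}^n\E\int_0^{t\wedge\tau_k}f(U^i_{s-})\,ds\le C\int_0^t(1+a_k(s))\,ds .
\]
By Gronwall's lemma, $a_k(T)\le C$. Hence $\P(\tau_k\le T)\le Cn/k$, which excludes explosion, and letting $k\to\infty$ gives the last assertion. By \eqref{eq:thin}, $N^i$ has intensity $f(U^i_{t-})$. There are no common jumps because the atoms of $\pi_n$ have distinct times.
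\end{proof}

For a predictable $H$-valued integrand $g$ with $\|g\|_Q^2:=\E\int_Q|g(s,y,z)|_2^2\,ds\,dy\,dz<\infty$, set
\[
\cW_n(g)_t=\frac1{\sqrt n}\int_Q\one_{\{s\le t\}}\,g(s,y,z)\,\big(\pi_n(ds,dy,dz)-n\,ds\,dy\,dz\big).
\]
For deterministic $g$, set also $\cW(g)_t=\int_Q\one_{\{s\le t\}}\,g\,dW$, where $W$ is a white noise on $Q$. These integrals are defined coordinatewise in an orthonormal basis $(e_k)$ of $H$. Indeed, the isometry and Doob's inequality (A2) give
\begin{equation}\label{eq:coord}
\E\sum_k\sup_{t\le T}\cW_n(\langle g,e_k\rangle)_t^2\le4\|g\|_Q^2,
\end{equation}
and the same bound holds for $\cW$. The coordinate series thus converge in $H$ uniformly in $t$, almost surely. So $\cW_n(g)$ is c\`adl\`ag, $\cW(g)$ is continuous, and
\begin{equation}\label{eq:Doob}
\E\|\cW_n(g)\|_T^2\le4\|g\|_Q^2,\qquad\E\|\cW(g)\|_T^2\le4\|g\|_Q^2 .
\end{equation}
The noise of the network and its future limit are $Z^n=\cW_n(h_n)$ and $Z=\cW(h)$, where
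\[
h_n(s,y,z)=e^{\alpha s}\,\hat w(y,\cdot)\,\one_{\{z\le f(\hat U_{s-}(y))\}},\qquad
h(s,y,z)=e^{\alpha s}\,w(y,\cdot)\,\one_{\{z\le f(u_s(y))\}} .
\]
Integrating in $z$ and using Lemma \ref{lem:N}, we get $\|h_n\|_Q\le C$. Also $\|h\|_Q\le C$, since $u$ is bounded.

\begin{proposition}\label{prop:lin}
We have $\E\|X^n\|_T^2\le C$ and
\begin{equation}\label{eq:lin}
X^n_t=e^{-\alpha t}Z^n_t+\big(K[f'(u)X^n]\big)_t+R^n_t,\qquad\text{where }\ \E\|R^n\|_T\le Cn^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Adding and subtracting the compensators in \eqref{eq:U} gives
\[
\hat U_t=e^{-\alpha t}\hat u_0+(\hat Kf(\hat U))_t+n^{-1/2}e^{-\alpha t}Z^n_t .
\]
Next, evaluate \eqref{eq:mild} at $\hat x$ and replace $y$ by $\hat y$ in the integrand, which is uniformly Lipschitz in $y$. This gives
\[
\hat u_t=e^{-\alpha t}\hat u_0+(\hat Kf(\hat u))_t+r_t,\qquad\|r\|_T\le C/n .
\]
With $\Delta=\sqrt n\,(f(\hat U)-f(\hat u))$, the difference of the two identities reads
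\begin{equation}\label{eq:exact}
X^n_t=e^{-\alpha t}Z^n_t+(\hat K\Delta)_t-\sqrt n\,r_t .
\end{equation}
Since $|\Delta|\le C|X^n|$ pointwise, \eqref{eq:K} yields $|X^n_t|_2\le\|Z^n\|_T+C+C\int_0^t|X^n_s|_2\,ds$. Almost every path of $X^n$ is bounded, so Gronwall's lemma gives $\|X^n\|_T\le C(1+\|Z^n\|_T)$. The first claim now follows from \eqref{eq:Doob}.

By \eqref{eq:exact}, the remainder in \eqref{eq:lin} is
\[
R^n=(\hat K-K)\Delta+K[\Delta-f'(u)X^n]-\sqrt n\,r .
\]
The first term has norm at most $Cn^{-1}\|X^n\|_T$. For the second, Taylor's formula at $\hat u$ and the bound $|f'(\hat u)-f'(u)|\le C/n$ give, pointwise,
\[
|\Delta-f'(u)X^n|\le Cn^{-1/2}|X^n|^2+Cn^{-1}|X^n| .
\]
Only the $L^1$ norm of this function enters \eqref{eq:K}. Therefore $\|R^n\|_T\le Cn^{-1/2}(1+\|X^n\|_T^2)$, and we take expectations.
\end{proof}

\section{Convergence of the noise}\label{sec:noise}

\begin{lemma}\label{lem:key}
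Let $g\in L^2(Q;H)$ be deterministic, and let $g_n$ be predictable integrands with $\|g_n-g\|_Q\to0$. Then $\cW_n(g_n)\Rightarrow\cW(g)$ in $\bD$.
\end{lemma}

\begin{proof}
Consider first a step function $\psi=\sum_{k=1}^mv_k\one_{Q_k}$, where $v_k\in H$ and the $Q_k\subset Q$ are disjoint bounded boxes. Let $\theta_k(t)$ be the volume of $Q_k\cap\{s\le t\}$. The processes $\cW_n(\psi)$ and $\cW(\psi)$ have the laws of
\[
\sum_{k=1}^m v_k\,\frac{P_k(n\theta_k(\cdot))-n\theta_k(\cdot)}{\sqrt n}\qquad\text{and}\qquad\sum_{k=1}^mv_k\,\beta_k(\theta_k(\cdot)),
\]
with independent unit Poisson processes $P_k$ and independent Brownian motions $\beta_k$. Use the coupling of Donsker's theorem (A3) independently for each $k$. The first sum then converges uniformly to the second, almost surely. Hence $\cW_n(\psi)\Rightarrow\cW(\psi)$.

Now let $F:\bD\to\bR$ be bounded and $1$-Lipschitz for the Skorokhod distance, and so also for $\|\cdot\|_T$. By linearity and \eqref{eq:Doob},
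\[
\big|\E F(\cW_n(g_n))-\E F(\cW(g))\big|\le2\|g_n-\psi\|_Q+\big|\E F(\cW_n(\psi))-\E F(\cW(\psi))\big|+2\|\psi-g\|_Q .
\]
The right-hand side tends to $4\|g-\psi\|_Q$. This is arbitrarily small, since step functions are dense in $L^2(Q;H)$.
\end{proof}

\begin{proposition}\label{prop:noise}
$Z^n\Rightarrow Z$ in $\bD$.
\end{proposition}

\begin{proof}
For $a,b\ge0$ we have $\int_0^\infty(\one_{\{z\le a\}}-\one_{\{z\le b\}})^2dz=|a-b|$. Changing first the indicator in $h_n$ and then the kernel, we obtain
\[
\|h_n-h\|_Q^2\le C\,\E\int_0^T|f(\hat U_s)-f(u_s)|_1\,ds+Cn^{-2}\le Cn^{-1/2}\,\E\|X^n\|_T+Cn^{-1},
\]
because $\hat U-u=n^{-1/2}X^n+(\hat u-u)$. This tends to $0$ by Proposition \ref{prop:lin}, so Lemma \ref{lem:key} applies.
\end{proof}

\section{Limit equation}\label{sec:limit}

We first solve the linear equation in $H$.

\begin{lemma}\label{lem:Phi}
For each $m\in\bD$, the equation $v=m+K[f'(u)v]$ has a unique solution $v=\Phi(m)$ in $\bD$. The map $\Phi$ is linear and Borel, it sends continuous paths to continuous paths, and $\|\Phi(m)\|_T\le C\|m\|_T$.
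\end{lemma}

\begin{proof}
For $v\in\bD$, the path $Av=K[f'(u)v]$ is well defined and continuous, and $|(Av)_t|_2\le C\int_0^t|v_s|_2\,ds$ as in \eqref{eq:K}. By iteration, $\|A^kv\|_T\le(CT)^k\|v\|_T/k!$. Hence $\Phi=\sum_{k\ge0}A^k$ is a bounded inverse of $\mathrm{Id}-A$ on the Banach space $(\bD,\|\cdot\|_T)$, and it preserves continuity. Each $(Av)_t$ is a limit of Riemann sums in the values of $v$, so $A$ and $\Phi$ are Borel by (A4).
\end{proof}

Define $J:H\to\cS'$ by $(Jv)(\varphi)=\langle v,\varphi\rangle$. This map is continuous, since $|Jv|_B\le|v|_2\sup_{\varphi\in B}\|\varphi\|_\infty$. We apply it to paths at each time.

\begin{proposition}\label{prop:limit}
The process $JZ$ is a continuous centered Gaussian process with covariance \eqref{eq:cov}. Conversely, every such process $M$ in $\cS'$ is almost surely equal to $J\tilde Z$, for a continuous $H$-valued process $\tilde Z$ with the law of $Z$. The only solution of \eqref{eq:limit} in $\cC([0,T],\cS')$ is then $\Gamma=J\Phi(e^{-\alpha\cdot}\tilde Z)$.
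\end{proposition}

\begin{proof}
\textbf{The noise.} The variable $\langle Z_t,\varphi\rangle$ is the Wiener integral of $\one_{\{s\le t\}}e^{\alpha s}I[\varphi](y)\one_{\{z\le f(u_s(y))\}}$. Integrating the product of two such functions over $Q$ gives \eqref{eq:cov}.

For the converse, take for $(e_k)$ the orthonormal polynomials on $[0,1]$. The two sequences of continuous processes $(M(e_k))_k$ and $(\langle Z,e_k\rangle)_k$ are centered Gaussian with the same covariance, so they have the same law. By \eqref{eq:coord} for $\cW$, the series $\tilde Z_t=\sum_kM_t(e_k)e_k$ converges uniformly in $t$, almost surely, and $\tilde Z$ has the law of $Z$. The distributions $M_t$ and $J\tilde Z_t$ agree on polynomials, which are dense in $\cS$. Hence they are equal.

\textbf{Existence.} Let $v=\Phi(e^{-\alpha\cdot}\tilde Z)$, which is continuous. Pair its equation with $\varphi\in\cS$. By Fubini's theorem,
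\[
\langle v_t,\varphi\rangle=e^{-\alpha t}\langle\tilde Z_t,\varphi\rangle+\int_0^te^{-\alpha(t-s)}\big\langle v_s,f'(u_s)I[\varphi]\big\rangle\,ds .
\]
This is \eqref{eq:limit} for $Jv$.

\textbf{Uniqueness.} The set
\[
B=\big\{f'(u_s)I[\varphi]:\ s\le T,\ \varphi\in\cS,\ \|\varphi\|_\infty\le1\big\}
\]
is bounded in $\cS$ by Proposition \ref{prop:u}, because derivatives fall on $f'(u_s)$ and $w$ and never on $\varphi$. Let $\gamma$ be the difference of two continuous solutions. Then $t\mapsto|\gamma_t|_B$ is continuous, and \eqref{eq:limit} gives
\begin{equation}\label{eq:uniq}
|\gamma_t(\varphi)|\le\|\varphi\|_\infty\int_0^t|\gamma_s|_B\,ds,\qquad\varphi\in\cS .
\end{equation}
Taking the supremum over $\varphi\in B$, we get $|\gamma_t|_B\le C\int_0^t|\gamma_s|_B\,ds$. So $|\gamma_t|_B=0$ for all $t$ by Gronwall's lemma, and then $\gamma=0$ by \eqref{eq:uniq}.
\end{proof}

\section{Convergence}\label{sec:conv}

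Let $X=\Phi(e^{-\alpha\cdot}Z)$, a continuous process in $H$.

\begin{thm}\label{thm:L2}
$X^n\Rightarrow X$ in $\cD([0,T],L^2([0,1]))$.
\end{thm}

\begin{proof}
By \eqref{eq:lin} and Lemma \ref{lem:Phi},
\[
X^n=\Phi(e^{-\alpha\cdot}Z^n)+\Phi(R^n),\qquad\E\|\Phi(R^n)\|_T\le Cn^{-1/2}.
\]
The Borel map $m\mapsto\Phi(e^{-\alpha\cdot}m)$ is continuous at every continuous path, because Skorokhod convergence to such a path is uniform. The claim follows from Proposition \ref{prop:noise}, the mapping theorem and Slutsky's lemma (A4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:limit} gives existence and pathwise uniqueness, and shows that $\Gamma$ always has the law of $JX$. Define $(J_nv)(\varphi)=\langle v,\hat\varphi\rangle$, so that $\Gamma^n=J_nX^n$ by \eqref{eq:Gamman}. Like $J$, each $J_n$ is Lipschitz from $H$ to every seminorm $|\cdot|_B$. Both therefore map $\bD$ continuously into $\cD([0,T],\cS')$.

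By Theorem \ref{thm:L2} and Skorokhod's representation (A4), we may assume that $\|X^n-X\|_T\to0$ almost surely. Since $|\hat\varphi-\varphi|\le\|\varphi'\|_\infty/n$, we then have, simultaneously for all bounded $B\subset\cS$,
\[
\sup_{t\le T}|J_nX^n_t-JX_t|_B\le\|X^n-X\|_T\,\sup_{\varphi\in B}\|\varphi\|_\infty+\frac{\|X\|_T}{n}\,\sup_{\varphi\in B}\|\varphi'\|_\infty\longrightarrow0 .
\]
Thus $J_nX^n\to JX$ almost surely in $\cD([0,T],\cS')$. Dominated convergence gives $\Gamma^n\Rightarrow\Gamma$.
\end{proof}

\begin{remark}
Theorem \ref{thm:L2} holds for every $T$ and the limit is continuous, so it holds in $\cD(\bR_+,H)$. The last proof, with locally uniform convergence, then gives $\Gamma^n\Rightarrow\Gamma$ in $\cD(\bR_+,\cS')$. This is the form stated in \cite[Section 7]{CO}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:L2} only needs $u_0$, $w$, $f$ and $f'$ to be Lipschitz, since $u$ is then Lipschitz in $x$ by \eqref{eq:mild}. Smoothness serves only to formulate \eqref{eq:limit} in $\cS'$ and to prove uniqueness there.
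\end{remark}

\appendix

\section{Classical results}\label{app}

\begin{description}
\item[(A1) The intensity determines the law.] Suppose that two non-explosive multivariate counting processes, each without common jumps, have intensities given by the same predictable functional of their own past. Then they have the same law \cite{Jacod}.

\item[(A2) Isometry and Doob's inequality.] Let $\pi$ be a Poisson measure on $Q$ with intensity $\mu=n\,ds\,dy\,dz$. Let $g$ be real and predictable, with $\E\int g^2d\mu<\infty$. Then $Y_t=\int\one_{\{s\le t\}}\,g\,d(\pi-\mu)$ is a c\`adl\`ag martingale, and
\[
\E\sup_{t\le T}Y_t^2\le4\,\E Y_T^2=4\,\E\int g^2\,d\mu .
\]
If also $\E\int|g|\,d\mu<\infty$, then $Y$ is the difference of the two pathwise integrals \cite[Section II.3]{IW}. For deterministic $g\in L^2(Q)$, the Wiener integral $\int\one_{\{s\le t\}}\,g\,dW$ is a Brownian motion run at the clock $\int_Q\one_{\{s\le t\}}\,g^2$. It is continuous and obeys the same bound with Lebesgue measure in place of $\mu$.

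\item[(A3) Donsker's theorem for a Poisson process.] Let $P$ be a unit Poisson process and let $a>0$. The processes $n^{-1/2}(P(nr)-nr)$, $0\le r\le a$, converge in law in $\cD([0,a],\bR)$ to a standard Brownian motion \cite[Section 14]{Bill}. By Skorokhod's representation, they can be realized on one probability space so that the convergence is almost surely uniform.

\item[(A4) Weak convergence.] The space $\bD$ is separable, and its Borel $\sigma$-field is generated by the evaluations $v\mapsto v_t$. The Skorokhod distance is at most the uniform distance, and Skorokhod convergence to a continuous path is uniform (see \cite[Section 12]{Bill} and \cite[Chapter 3]{EK}). In a separable metric space, convergence in law can be tested on bounded Lipschitz functions, and $Y_n\Rightarrow Y$ has the following consequences \cite[Sections 2, 3 and 6]{Bill}.
\begin{itemize}
\item \emph{Mapping theorem:} $G(Y_n)\Rightarrow G(Y)$ if $G$ is Borel and almost surely continuous at $Y$.
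\item \emph{Slutsky's lemma:} $Y'_n\Rightarrow Y$ if the distance from $Y'_n$ to $Y_n$ tends to $0$ in probability.
\item \emph{Skorokhod's representation:} there are copies of $Y_n$ and $Y$ on one probability space that converge almost surely.
\end{itemize}
\end{description}

\end{document}
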